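\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{THE THOM ISOMORPHISM IN TWISTED $K$-THEORY\\ FOR NON COMPACT STRUCTURE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Thom isomorphism computes the twisted $K$-theory of a real vector bundle by means of its Clifford bundle. Its equivariant versions use an invariant metric, that is, a compact structure group. We determine all pairs $(G,V)$, with $G$ a Lie group having finitely many components and $V$ a real representation of $G$, for which it remains true with structure group $G$ and full crossed products. The main condition is that the vectors fixed by any non compact simple subgroup with property (T) form a subspace stable under the identity component of $G$. This condition alone is equivalent to a more general Thom isomorphism, involving the Clifford algebras of finitely many fixed subspaces. When it fails, Bott periodicity fails in equivariant $KK$-theory for every lattice of $G$ as well.
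\end{abstract}

\noindent\textbf{Classification.} 19L50, 19L47, 19K35, 46L80, 22D55.

\noindent\textbf{Keywords.} Twisted $K$-theory, Thom isomorphism, Clifford algebras, $\gamma$-element, property (T).

\section*{History and motivation}

Let $V$ be a real vector bundle with a positive metric over a space $X$, and let $\A$ be a graded twist on $X$. M. Karoubi \cite[Theorem 4.2 and 5.6]{K} established an isomorphism
$$K^{\A\otimes C(V)}(X)\cong K^{\A}(V),$$
where $C(V)$ is the Clifford bundle, together with its equivariant version for compact Lie groups. By the work of Kasparov, Le Gall and Moutuou \cite{Ka1,LG,Mo}, any locally compact group or groupoid may act, \emph{provided that it preserves the metric}.\footnote{The appendix gives more details on earlier work and on the origin of our tools.}

A non compact group seldom preserves a metric. In general it only preserves a reduction of the structure group to some non compact Lie group $G$. Kasparov's idempotent $\gamma_G$ \cite{Ka2} then cuts the $K$-groups into two summands, and his theory gives the Thom isomorphism on the first one. This settles the question when $\gamma_G=1$, that is, when $G$ has no non compact simple factor with property (T). Our purpose is to settle it for all $G$.

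Let $G$ be a Lie group with finitely many components and Lie algebra $\g$, and let $V$ now be a finite-dimensional real representation of $G$. We call a real Lie algebra \emph{Kazhdan} if it is simple, non compact, and not isomorphic to $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$. Let $\Lambda$ be the finite set of Kazhdan ideals of $\g/\rad\g$. For $I\subset\Lambda$, let $G_I$ be the stabilizer of $I$ in $G$, let $N_I$ be the closed subgroup generated by all the liftings to $\g$ of the members of $I$, and put $V_I=V^{N_I}$. We consider two conditions.
\begin{enumerate}
\item[(F)] For every Kazhdan subalgebra $\s$ of $\g$, the fixed subspace $V^{\s}$ is stable under $\g$.
\item[(S)] For every $I\subset\Lambda$, the space $V_I/V_\Lambda$ has even dimension, and the action on it of a maximal compact subgroup of $G_I/N_I$ lifts to $\mathrm{Spin}^c$.
\end{enumerate}
Write $K_G(A)$ for the $K$-theory of the full crossed product $A\rtimes G$. Our results are the following.

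\medskip\noindent
(1) \emph{The representation $V$ has a Thom isomorphism (Definition 1.6) if and only if {\rm(F)} and {\rm(S)} hold. One may then use the Clifford twist of $V_\Lambda$} (Theorems 4.2, 5.4 and 5.5).

\medskip\noindent
(2) \emph{If {\rm(F)} holds, then for every $G$-algebra $A$ we have
$$K_G(A\otimes C_0(V))\;\cong\;\bigoplus_{I\subset\Lambda\ \mathrm{mod}\ G}e_I\,K_{G_I}(A\otimes C(V_I)),$$
for certain idempotents $e_I$ independent of $V$} (Theorem 4.2). \emph{If {\rm(F)} fails, no Kasparov class even embeds the left-hand side, for all $A$, in a finite sum of twisted $K$-groups of $A$} (Theorem 5.4).

\medskip\noindent
(3) \emph{If {\rm(F)} fails and $\Gamma$ is a closed subgroup of finite covolume in $G$, then $C_0(V)$ has no tensor inverse in $KK^\Gamma$} (Theorem 6.2).

\medskip
The positive statements also hold for reduced crossed products, and they apply to twisted vector bundles with structure group $G$ (Theorem 4.4). For $G=O(n)$ the set $\Lambda$ is empty and we are back to Karoubi's theorem, which is one of the ingredients of the proof.

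The criterion is easy to use, and it shows that the property $\gamma_G=1$ is far from necessary. For example, a non trivial irreducible complex representation of $SL_n(\R)$ always has a Thom isomorphism if $n\leq3$, and never has one if $n\geq5$. For $n=4$ it has one exactly when its highest weight $a\omega_1+b\omega_2+c\omega_3$ satisfies $b>0$ and $a+c>0$.

\section*{Plan of the paper}

Suppose for a moment that $G$ is connected and $\g$ is Kazhdan. On the $\gamma_G$-part of $K$-theory, the group behaves like its maximal compact subgroup, and $C_0(V)$ may be replaced by $C(V)$. The complementary part does not see the points whose stabilizer has no Kazhdan subalgebra. Under (F) it therefore sees only $V^G$, and $C_0(V)$ may be replaced there by $C(V^G)$. In \S\S 2--4 we carry out this idea in general, the main step being a semialgebraic stratification.

For the converse, we use a Kazhdan projection to split off $C_0(V^{\s})$ from a crossed product. If $\g$ moves $V^{\s}$, the spectral measure of a $G$-equivariant Fredholm module cannot charge a suitable half-space of $V^{\s}$. Such a module therefore annihilates the Bott class of $V^{\s}$.

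The sections are the following.
\begin{enumerate}
\item Twisted $K$-theory for non compact groups
\item A partition of unity in the ring $R(G)$
\item Localization at the fixed subspaces
\item The Thom isomorphism
\item Necessity of the two conditions
\item The case of lattices
\item Some computations
\item[] Appendix. Historical notes and remaining questions
\end{enumerate}

\section{Twisted $K$-theory for non compact groups}

This section fixes the notation and states the known results which we use.

\para{1.1} Groups and spaces are locally compact and second countable. Algebras are separable $\Z/2$-graded complex C*-algebras, and tensor products are graded and maximal. For a $G$-algebra $A$ we put $K_G(A)=K_*(A\rtimes G)$, the graded $K$-theory in both degrees. Crossed products are full unless otherwise stated.

We use the product, descent and induction of \cite[\S\S 2--3]{Ka2}. In particular, the commutative ring $R(G)=KK^G(\C,\C)$ acts on $K_G(A)$, and this action commutes with the maps induced by $KK^G$-classes. For a closed subgroup $H$ we have $K_G(\mathrm{Ind}_H^GD)\cong K_H(D)$, naturally in $D\in KK^H$.

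From now on $G$ is a Lie group with finitely many components. A closed invariant subset of a $G$-space gives a six-term exact sequence for the functor $K_G(A\otimes C_0(-))$. This is also true for reduced crossed products, because $G$ is exact \cite{KW}. It is a sequence of $R(G)$-modules, since the connecting maps are defined by mapping cones.

\para{1.2} A \emph{twist} of $G$ is a $G$-algebra which, as a graded algebra, is $\K(\HH)$ (even twist) or $\K(\HH)\otimes C^{0,1}$ (odd twist), where $\HH$ is a non zero graded Hilbert space. The Morita classes of twists form a group under the tensor product.

For an even twist, consider the pairs $(g,u)$ where $u$ is a homogeneous unitary of $\HH$ implementing the action of $g$. They form a central extension $\widetilde G$ of $G$ by $S^1$, and the degree of $u$ defines a homomorphism $G\to\Z/2$. These two data classify even twists up to Morita equivalence. A representation of $\widetilde G$ has \emph{weight} $k$ if $z\in S^1$ acts by $z^k$.

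The Clifford algebra of a Euclidean space $W$ is a twist of $O(W)$. After tensoring with $C^{0,1}$ in odd dimension, it is described by the determinant and by a double cover of $O(W)$. Both data extend to $GL(W)$, which retracts onto $O(W)$. We obtain a twist of $GL(W)$, hence of any group acting linearly on $W$. We denote it by $C(W)$.

\para{1.3} If a compact group $M$ acts linearly on $W$, then $C_0(W)$ and $C(W)$ are $KK^M$-equivalent. This is Kasparov's bivariant form \cite[\S 5]{Ka1} of Karoubi's theorem.

\para{1.4} The Kazhdan Lie algebras are the non compact simple ones whose simply connected group has property (T) \cite[\S 3.5]{BHV}. We call a Lie algebra, or a Lie group, \emph{tame} if the Lie algebra has no Kazhdan subalgebra. By Levi's theorem, Kazhdan subalgebras can be lifted along surjections. Tameness therefore passes to quotients, as well as to subalgebras and extensions.

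We shall also use a theorem of Chevalley. The Lie algebra of the image of $G$ in $GL(V)$ and that of its Zariski closure have the same derived algebra. They consequently have the same Kazhdan subalgebras and the same semisimple quotient.

\para{1.5} Each Lie group $H$ with finitely many components has an idempotent $\gamma_H\in R(H)$ with the following properties (\cite[5.7--5.9]{Ka2} for the first two, \cite{HK} for the third).
\begin{enumerate}
\item[(a)] If $M$ is a maximal compact subgroup, then $\gamma_H$ restricts to $1$ on $M$, and restriction is a bijection $\gamma_HKK^H(A,B)\to KK^M(A,B)$.
\item[(b)] A homomorphism $H\to H'$ with amenable kernel and closed image pulls $\gamma_{H'}$ back to $\gamma_H$. Moreover $\gamma_{H\times H'}=\gamma_H\otimes\gamma_{H'}$.
\item[(c)] If $H$ has the Haagerup property, then $\gamma_H=1$.
\end{enumerate}
Write $\h/\rad\h=\fl\oplus\fl'$, where $\fl$ is the sum of the Kazhdan ideals. The homomorphism $H\to\Aut(\fl)\times\Aut(\fl')$ has amenable kernel and open image, and $\Aut(\fl')$ has the Haagerup property \cite[Chapter 4]{CCJJV}. Hence:
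\begin{enumerate}
\item[(d)] $\gamma_H$ is the pull-back of $\gamma_{\Aut(\fl)}$. In particular $\gamma_H=1$ if $H$ is tame.
\end{enumerate}

\para{1.6. Definition} The representation $V$ of $G$ \emph{has a Thom isomorphism} if there are a twist $T$ of $G$ and a class $\alpha\in KK^G(C_0(V),T)$ such that
$$\alpha_*:K_G(A\otimes C_0(V))\longrightarrow K_G(A\otimes T)$$
is bijective for every $G$-algebra $A$.

\medskip
Thus we describe the Thom homomorphism through its inverse, an index map along the fibres, as in Atiyah's proof \cite{A}. Nothing is prescribed about $T$ or $\alpha$.

\section{A partition of unity in the ring $R(G)$}

\para{2.1} Denote the Kazhdan ideals of $\g/\rad\g$ by $\fl_i$ ($i\in\Lambda$), and put $\fl_I=\bigoplus_{i\in I}\fl_i$. A \emph{lifting} of $\fl_i$ is a subalgebra of $\g$ which projects isomorphically onto $\fl_i$. Note that an ideal $\mathfrak k$ of $\g$ whose projection contains $\fl_i$ contains all its liftings. Indeed, the image of a lifting in $\g/\mathfrak k$ is both perfect and solvable.

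The group $N_I$ of the introduction is normal in $G_I$ and centralizes the simple ideals of $\g/\rad\g$ outside $I$. The quotient $Q_I=G_I/N_I$ therefore has $\Lambda-I$ as its set of Kazhdan ideals. It acts on $V_I$, and $V_I=\bigcap_{i\in I}V_{\{i\}}$.

Let $\gamma_I\in R(G_I)$ be the pull-back of $\gamma_{\Aut(\fl_I)}$. We omit restrictions to subgroups from the notation. By 1.5(d), the pull-back of $\gamma_{Q_I}$ to $G_I$ is $\gamma_{\Lambda-I}$. We have $\gamma_\emptyset=1$ and
$$\gamma_I\gamma_J=\gamma_{I\cup J}\quad\text{in }R(G_I\cap G_J).$$
This follows from 1.5(b), since the automorphisms of $\fl_{I\cup J}$ preserving $I$ and $J$ form a closed subgroup both of $\Aut(\fl_{I\cup J})$ and of $\Aut(\fl_I)\times\Aut(\fl_J)$.

\para{2.2} Since $G$ may permute the $\fl_i$, we need a convention. Let $\Sigma$ be a finite $G$-set and let $x_\sigma\in R(G_\sigma)$ be a family compatible with conjugation. We define $\sum_\sigma x_\sigma\in R(G)$ as the sum of the transfers of the $x_\sigma$, one for each orbit. By the Mackey formula such sums commute with restriction to subgroups, and by the Frobenius formula multiplication distributes over them. The same convention applies to the groups $K_{G_\sigma}(A)$ and $KK^{G_\sigma}(A,B)$, for $G$-algebras $A$ and $B$.

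We define $e_I\in R(G_I)$, by induction on $I$, through the relations
$$\sum_{I'\subset I}e_{I'}=\gamma_{\Lambda-I}\quad\text{in }R(G_I).$$
In particular $e_\emptyset=\gamma_G$ and $\sum_{I\subset\Lambda}e_I=1$. If $G$ acts trivially on $\Lambda$, we simply have
$$e_I=\prod_{i\in I}(1-\gamma_{\{i\}})\prod_{i\notin I}\gamma_{\{i\}}.$$

\begin{stmt}{2.3. Lemma}
In $R(G_I\cap G_J)$, the product $\gamma_Je_I$ is equal to $e_I$ if $I\cap J=\emptyset$, and to $0$ otherwise. Moreover $e_Ie_J=0$ for $I\neq J$, and $e_I^2=e_I$.
\end{stmt}

\begin{proof}
By induction on $I$ and by 2.1,
$$\gamma_Je_I=\gamma_{\Lambda-(I-J)}-\sum_{I'\subsetneq I,\ I'\cap J=\emptyset}e_{I'}.$$
If $I\cap J=\emptyset$, this is $e_I$. Otherwise $I'$ runs through all the subsets of $I-J$, and the result is $0$.

If $I\not\subset J$, then $e_Ie_J=e_I\gamma_{\Lambda-J}e_J=0$, and similarly if $J\not\subset I$. Multiplying $\sum_Je_J=1$ by $e_I$ now gives $e_I^2=e_I$.
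\end{proof}

\para{2.4} It follows that, for any $G$-algebra $D$, the map $x\mapsto(e_Ix)_I$ is an isomorphism
$$K_G(D)\cong\bigoplus_{I\ \mathrm{mod}\ G}e_IK_{G_I}(D),$$
whose inverse is the sum of 2.2.

\section{Localization at the fixed subspaces}

In the next two lemmas $L=\Aut(\fl)$, where $\fl$ is a real semisimple Lie algebra. An algebraic group means the group of real points of a linear algebraic group defined over $\R$. It has finitely many components.

\begin{stmt}{3.1. Lemma}
There are finitely many tame algebraic subgroups $L_1,\dots,L_m$ of $L$ such that every tame algebraic subgroup of $L$ is conjugate to a subgroup of some $L_j$.
\end{stmt}

\begin{proof}
Let $H$ be a tame algebraic subgroup. By the Borel--Tits theorem \cite{BT2}, $H$ lies in the normalizer $P$ of a parabolic subalgebra, chosen so that the unipotent radical $U_P$ of $P$ contains that of $H$. There are finitely many such $P$ up to conjugacy.

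The image $\overline H$ of $H$ in the reductive group $\overline P=P/U_P$ is reductive. Its Lie algebra is $\s\oplus\mathfrak a\oplus\mathfrak t$, where $\s$ is semisimple and tame, and $\mathfrak a$, $\mathfrak t$ are the Lie algebras of the split and compact parts of its central torus. Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in the Lie algebra of $\overline P$, and let $\mathfrak a'\supset\mathfrak a$ be the split part of the centre of $\mathfrak m$. Then $\overline H$ normalizes $\mathfrak b=\s\oplus\mathfrak a'$.

There are finitely many possibilities for $\mathfrak b$ up to conjugacy. Indeed, $\mathfrak m$ is the Levi factor of a parabolic subalgebra, and a real Lie algebra has finitely many conjugacy classes of semisimple subalgebras \cite{Ri}.

Let $B$ be the closed connected subgroup with Lie algebra $\mathfrak b$, and let $B'$ be its normalizer in $\overline P$. The image of $\overline H$ in $B'/B$ is compact. After conjugation it lies in a fixed maximal compact subgroup of $B'/B$. The inverse image of the latter in $P$ contains $H$ and has finitely many components. It is tame, since its Lie algebra is built by extensions from a nilpotent algebra, from $\mathfrak b$ and from a compact algebra. Its Zariski closure is tame by 1.4. The finitely many groups obtained in this way are the $L_j$.
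\end{proof}

\begin{stmt}{3.2. Lemma}
Let $H\subset GL(V)$ be an algebraic group, $\varphi:H\to L$ an algebraic homomorphism, and $Y\subset V$ a locally closed invariant semialgebraic set. Assume that $\varphi(\h_y)$ is tame for every $y\in Y$, where $\h_y$ is the Lie algebra of the stabilizer. Then $Y$ has a finite filtration by closed invariant subsets such that, for each successive difference $Z$, the element $\varphi^*\gamma_L$ acts as the identity of $C_0(Z)$ in $KK^H$.
\end{stmt}

\begin{proof}
Each $L/L_j$ is an orbit in the projective space of a representation of $L$. Hence $O=\coprod_jL/L_j$ is a semialgebraic $L$-space. By 3.1, applied to the Zariski closure of $\varphi(H_y)$, each group $\varphi(H_y)$ fixes a point of $O$.

By semialgebraic choice \cite[Chapter 6, \S 1]{vD}, there is a semialgebraic set of representatives $y$ of the $H$-orbits in $Y$, and on it a semialgebraic choice of such fixed points $f(y)$. The formula $f(hy)=\varphi(h)f(y)$ then defines an equivariant semialgebraic map $f:Y\to O$.

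Let $Y'$ be the closure in $Y$ of the set of points where $f$ is not continuous. It is invariant and semialgebraic, and cell decomposition shows that $\dim Y'<\dim Y$. By induction on the dimension, it is enough to treat $Z=Y-Y'$.

The induction isomorphism $RKK^L(L/L_j;\C,\C)\cong R(L_j)$ sends the image of $\gamma_L$ to $\gamma_{L_j}=1$. Thus $\gamma_L=1$ over $O$. Pulling back by $\varphi$ and by the continuous map $f|_Z$, we find $\varphi^*\gamma_L=1$ in $RKK^H(Z;\C,\C)$, and therefore in $KK^H(C_0(Z),C_0(Z))$.
\end{proof}

\begin{stmt}{3.3. Theorem}
Assume {\rm(F)}. For every $I\subset\Lambda$ and every $G$-algebra $A$, the restriction $r_I:C_0(V)\to C_0(V_I)$ induces an isomorphism
$$e_IK_{G_I}(A\otimes C_0(V))\cong e_IK_{G_I}(A\otimes C_0(V_I)),$$
for full or reduced crossed products.
\end{stmt}

\begin{proof}
By 1.1, we must show that $e_IK_{G_I}(A\otimes C_0(V-V_I))=0$. For $J\subsetneq I$, put $D=I-J$ and
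$$Y_J=V_J-\bigcup_{i\in D}V_{\{i\}}.$$
These sets form a partition of $V-V_I$. Filtering by the cardinality of $J$, we obtain a finite filtration by closed $G_I$-invariant subsets. Its successive differences are disjoint unions of induced spaces $G_I\times_{G_I\cap G_J}Y_J$. So it suffices to prove that
$$e_IK_{G_I\cap G_J}(A\otimes C_0(Y_J))=0.\eqno(*)$$

We may assume $Y_J\neq\emptyset$. Let $H$ be the Zariski closure of the image of $G_I\cap G_J$ in $GL(V)$. It preserves $Y_J$. For $i\in D$ we have $V_{\{i\}}\neq V$, so by 2.1 the ideal $\fl_i$ survives in the semisimple quotient of the image of $\g$. By 1.4, $\fl_D$ is thus an ideal of $\h/\rad\h$. The adjoint action gives an algebraic homomorphism $\varphi:H\to L=\Aut(\fl_D)$, and $\varphi^*\gamma_L$ pulls back to $\gamma_D$ on $G_I\cap G_J$.

We claim that $\varphi(\h_y)$ is tame for $y\in Y_J$. If not, 1.4 provides a Kazhdan subalgebra $\s\subset\g$ which fixes $y$ and has a non zero projection on some $\fl_i$ with $i\in D$. By (F), the space $V^\s$ is a $\g$-module. Its annihilator is an ideal of $\g$ containing $\s$, so its projection contains $\fl_i$. By 2.1 the annihilator contains every lifting of $\fl_i$. Hence $y\in V^\s\subset V_{\{i\}}$, a contradiction.

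Lemma 3.2 now filters $Y_J$ so that $\gamma_D$ acts as the identity on each successive difference. Since $\gamma_De_I=0$ by 2.3, the element $e_I$ acts there as zero. The exact sequences give $(*)$.
\end{proof}

\section{The Thom isomorphism}

\para{4.1} Let $M_I$ be a maximal compact subgroup of $Q_I$. Let $T_I$ be a twist of $Q_I$ whose restriction to $M_I$ is Morita equivalent to $C(V_I)$. By 1.3 and 1.5(a), there are classes
$$a_I\in\gamma_{Q_I}KK^{Q_I}(C_0(V_I),T_I),\qquad b_I\in\gamma_{Q_I}KK^{Q_I}(T_I,C_0(V_I))$$
whose two products are multiplication by $\gamma_{Q_I}$. We pull them back to $G_I$ and put
$$\alpha_I=e_I\cdot(a_I\circ r_I)\in KK^{G_I}(C_0(V),T_I).$$
These choices are made for one $I$ in each $G$-orbit, and transported to the others by conjugation.

We may always take $T_I=C(V_I)$. If (S) holds, we may instead take $T_I=C(V_\Lambda)$ for all $I$. Indeed, $V_I\cong V_\Lambda\oplus V_I/V_\Lambda$ as $M_I$-modules, and (S) says that the Clifford algebra of the second summand is a trivial twist of $M_I$.

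\begin{stmt}{4.2. Theorem}
Assume {\rm(F)}. With the choice $T_I=C(V_I)$, the classes $\alpha_I$ induce, for every $G$-algebra $A$, an isomorphism
$$K_G(A\otimes C_0(V))\cong\bigoplus_{I\ \mathrm{mod}\ G}e_IK_{G_I}(A\otimes C(V_I)).$$
If {\rm(S)} also holds and we choose $T_I=C(V_\Lambda)$, then $\alpha=\sum_I\alpha_I\in KK^G(C_0(V),C(V_\Lambda))$ induces an isomorphism
$$K_G(A\otimes C_0(V))\cong K_G(A\otimes C(V_\Lambda)).$$
Both statements are true for full and for reduced crossed products.
\end{stmt}

\begin{proof}
On $G_I$, the two products of $a_I$ and $b_I$ are $\gamma_{\Lambda-I}$, and $\gamma_{\Lambda-I}e_I=e_I$. Hence $a_I$ is bijective on the $e_I$-parts. Together with 3.3, this shows that $\alpha_I$ induces an isomorphism
$$e_IK_{G_I}(A\otimes C_0(V))\cong e_IK_{G_I}(A\otimes T_I).$$
The first statement now follows from 2.4.

For the second one, Lemma 2.3 gives $e_I\alpha=\alpha_I$ on $G_I$. If we decompose both sides by 2.4, then $\alpha_*$ becomes the direct sum of the isomorphisms above.
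\end{proof}

\para{4.3} We now return to vector bundles. Let $\Gamma$ be any locally compact group acting on a space $X$, and let $\A$ be a $\Gamma$-equivariant graded twist on $X$, that is, a bundle of graded algebras as in \cite[\S 3]{K}. Put $K^\A_\Gamma(X)=K_*(C_0(X,\A)\rtimes\Gamma)$, using throughout either full or reduced crossed products.

Let $P\to X$ be a $\Gamma$-equivariant principal $G$-bundle, and put $\mathbf V=P\times_GV$. On the finite cover $P/G_I$ of $X$ we have the twist $C(\mathbf V_I)=P\times_{G_I}C(V_I)$. We keep the letter $\A$ for the pull-backs of $\A$.

Consider the $G$-algebra $A=C_0(P,\A)\rtimes\Gamma$, and let $D$ be a nuclear $G$-algebra. The actions of $G$ and $\Gamma$ commute, and $G$ acts freely and properly on $P$. Therefore $(A\otimes D)\rtimes G$ is Morita equivalent to $C_0(X,\A\otimes(P\times_GD))\rtimes\Gamma$. The same holds for $G_I$ and $P/G_I$, and we let $e_I$ act through this equivalence. Theorem 4.2 then reads as follows.

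\begin{stmt}{4.4. Theorem}
If $(G,V)$ satisfies {\rm(F)}, then
$$K^\A_\Gamma(\mathbf V)\cong\bigoplus_{I\ \mathrm{mod}\ G}e_IK_\Gamma^{\A\otimes C(\mathbf V_I)}(P/G_I).$$
If it satisfies {\rm(F)} and {\rm(S)}, then $K^\A_\Gamma(\mathbf V)\cong K_\Gamma^{\A\otimes C(\mathbf V_\Lambda)}(X)$.
\end{stmt}

\section{Necessity of the two conditions}

In this section all crossed products are full.

\para{5.1} Let $N$ be either one of the groups $N_I$, or the closure of the connected subgroup of $G$ defined by a Kazhdan subalgebra. We need three facts.
\begin{enumerate}
\item[(a)] \emph{$N$ has property {\rm(T)}.} In the second case this is clear. For $N_I$, lift $\fl_I$ to a subalgebra $\fl$ of $\g$. The ideal generated by $\fl$ is the subalgebra generated by $[\fl,\g]$. The space $[\fl,\g]$ is spanned by eigenvectors, with non zero real eigenvalues, of the operators $\mathrm{ad}\,x$ for $x\in\fl$. By Mautner's lemma, a vector of a unitary representation which is fixed by $\exp\fl$ is fixed by $N_I$. So property (T) passes to $N_I$ from the simply connected group of $\fl$.
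\item[(b)] \emph{The finite-dimensional unitary representations of $N$ are trivial}, since a Kazhdan algebra has no non zero homomorphism to $\mathfrak u(n)$.
\item[(c)] \emph{A finite $N$-invariant measure on $V$ is carried by $V^N$.} Indeed, $N$ is topologically generated by finitely many one-parameter subgroups acting unipotently on $V$. Their orbits are polynomial curves, so their recurrent points are fixed, and Poincar\'e's recurrence theorem applies.
\end{enumerate}

By (a) there is a \emph{Kazhdan projection} $p\in C^*(N)$, which acts in every unitary representation as the projection onto the fixed vectors \cite{AW}. Let $Z$ be a space with trivial action, and consider a covariant representation of $(C_0(Z\times V),N)$. By (c), the spectral measure of a fixed vector is carried by $Z\times V^N$. The fixed vectors are therefore stable under $C_0(Z\times V)$. Thus $p$ is a central multiplier, and we obtain a \emph{direct summand}
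$$p\,\big(C_0(Z\times V)\rtimes N\big)\cong C_0(Z\times V^N).\eqno(**)$$

\para{5.2} Let $T$ be a twist of $G$ and let $\alpha\in KK^G(C_0(V),T)$. Replacing $V$ by $V\oplus\R$ changes neither (F) nor (S). By Bott periodicity we may therefore assume in the proofs below that $T=\K(\HH)$ is even.

Then $\alpha$ is represented by a Fredholm module $(E,F)$ over $C_0(V)$, equivariant for a representation of weight $1$ of $\widetilde G$ on the graded Hilbert space $E$. Its Hilbert $T$-module is $E\otimes\HH^*$. Spectral measures are understood on the essential subspace of $E$, which is invariant.

The covariant representations of $(T,N)$ have the form $\HH\otimes\pi$, where $\pi$ is a representation of weight $-1$ of the inverse image of $N$ in $\widetilde G$. Tensoring with the Hilbert module gives the covariant representations $E\otimes\pi$ of $(C_0(V),N)$. Consequently, if an ideal of $C_0(V)\rtimes N$ acts by zero on every $E\otimes\pi$, then it acts by zero on the module defining the descent of $\alpha$. In that case $\alpha_*$ vanishes on the image of the $K$-theory of this ideal.

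\para{5.3} Suppose that (F) fails for a Kazhdan subalgebra $\s$. Let $V'\neq V^\s$ be the largest $\g$-submodule of $V$ contained in $V^\s$. Since $V$ is a semisimple $\s$-module, there is an $\s$-invariant linear form $\ell$ on $V$ which vanishes on $V'$ but not on $V^\s$. Put
$$\Omega=\{v\in V:\ell(v)>0\},\qquad U=\Omega\cap V^\s.$$
Then \emph{for every finite measure $m$ on $V$, we have $m(g^{-1}U)=0$ for almost all $g\in G$.}

By Fubini's theorem it is enough to see that $\{g:gv\in U\}$ has Haar measure zero for each $v$. We may restrict $g$ to the identity component $G^0$, since $v$ is arbitrary. The set $\{g\in G^0:gv\in V^\s\}$ is analytic, so it has measure zero unless it is all of $G^0$. In the latter case $G^0v\subset V'$, and this orbit does not meet $U$.

\begin{stmt}{5.4. Theorem}
Suppose that {\rm(F)} fails for $\s$, and let $N$ be the closure of the corresponding connected subgroup. Then $K_G(C_0(G/N\times V))$ has a direct summand isomorphic to $\Z$ which is annihilated by every class $\alpha\in KK^G(C_0(V),T)$. Here $T$ is any twist of $G$, or more generally any finite sum of algebras induced from twists of open subgroups.
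\end{stmt}

\begin{proof}
The group in question is $K_N(C_0(V))$, and the summand is $K_*(C_0(V^\s))$, given by $(**)$. On $G^0$ the algebra $T$ is a finite sum of twists. So we may assume that $G$ is connected and $T$ is a twist, and use the notation of 5.2.

Let $\chi_U$ be the spectral projection of $U$ on $E$, and let $m_\xi$ be the spectral measure of $\xi\in E$. If $\tilde g\in\widetilde G$ lifts $g$, then
$$\|\chi_U\,\tilde g\xi\|^2=m_\xi(g^{-1}U).$$
The left-hand side is continuous in $g$, and the right-hand side vanishes almost everywhere by 5.3. Hence $\chi_U=0$ on $E$, and therefore on every $E\otimes\pi$.

The ideal $C_0(U)$ of the summand $C_0(V^\s)$ consists of the elements $fp$ with $f\in C_0(\Omega)$. By 5.1(c), such an element acts on $E\otimes\pi$ as $f\chi_Up=0$. So $\alpha_*$ vanishes on the image of $K_*(C_0(U))$. But $U$ is an open half-space of $V^\s$, and this image is all of $K_*(C_0(V^\s))$.
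\end{proof}

\begin{stmt}{5.5. Theorem}
Let $T$ be a twist of $G$ and let $\alpha\in KK^G(C_0(V),T)$. Assume that
$$\alpha_*:K_G(C_0(X\times V))\to K_G(C_0(X)\otimes T)$$
is injective for every $G$-space $X$. Then {\rm(F)} and {\rm(S)} hold. Consequently $V$ has a Thom isomorphism if and only if it satisfies {\rm(F)} and {\rm(S)}.
\end{stmt}

\begin{proof}
Condition (F) follows from 5.4. To prove (S), fix $I$ and let $H_I$ be the inverse image in $G_I$ of a maximal compact subgroup $M_I$ of $Q_I$. We first show that $T$ and $C(V_I)$ are Morita equivalent twists of $H_I$.

Represent $\alpha$ by $(E,F)$ as in 5.2. The Lie group $\widetilde G$ has the same set $\Lambda$ as $G$. Let $\widetilde N_I$ be the subgroup attached to $I$ in $\widetilde G$, so that $S^1\widetilde N_I$ is the inverse image of $N_I$. Let $\tilde p$ be its Kazhdan projection, and put
$$E'=\tilde pE,\qquad E''=(1-\tilde p)E.$$
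The projection $\tilde p$ commutes with $\widetilde G_I$ and, by 5.1, with $C_0(V)$. It is a norm limit of elements of $C_c(\widetilde N_I)$, so $f[F,\tilde p]$ is compact for $f\in C_0(V)$. Over $G_I$ we thus have $\alpha=\alpha'+\alpha''$, the two classes being carried by $E'$ and $E''$.

An $N_I$-fixed vector of $E''\otimes\pi$ is a Hilbert--Schmidt intertwiner. If it were non zero, it would give a non zero finite-dimensional representation of $\widetilde N_I$ inside $E''$, contrary to 5.1(b). By 5.2, $\alpha''$ annihilates the $K$-theory of the summand $(**)$ for $N=N_I$, whatever $Z$ is.

Apply the hypothesis to $X=G/N_I\times Z$. It shows first that $E'\neq0$. Since $E'$ has weight $1$, we get $S^1\cap\widetilde N_I=\{1\}$. Hence $\widetilde G_I/\widetilde N_I$ is an extension of $Q_I$ by $S^1$. With the degree homomorphism, it defines a twist $T_0$ of $Q_I$ whose pull-back is equivalent to $T$. The class $\alpha'$ comes from a class in $KK^{Q_I}(C_0(V_I),T_0)$.

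Let $n\in KK(C_0(V_I),\C)$ be the underlying non equivariant class. On the summand $(**)$, the map $\alpha_*$ factors through
$$n_*:K_*(C_0(Z\times V_I))\to K_*(C_0(Z)),$$
which must therefore be injective. Taking for $Z$ a point, we see that $\dim V_I$ is even and that $n$ is a non zero integer. Taking for $Z$ a Moore space with its base point removed, so that $K_*(C_0(Z))=\Z/m$, we see that $n$ is prime to every $m$. Hence $n=\pm1$.

Now restrict to $M_I$ and use 1.3. For the even twist $T_1=T_0\otimes C(V_I)^{-1}$, we obtain a class in $KK^{M_I}(\C,T_1)$ of index $\pm1$. Average its Fredholm operator and take the kernel. This gives a finite-dimensional graded representation $W^+\oplus W^-$, of weight $1$, of the extension attached to $T_1$, with $\dim W^+-\dim W^-=\pm1$. No element can exchange $W^+$ and $W^-$, so the degree homomorphism is trivial. The character $\det W^+\otimes(\det W^-)^{-1}$ has weight $\pm1$, so the extension splits. Thus $T_1$ is trivial, and $T$ is equivalent to $C(V_I)$ on $H_I$.

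The image of $H_I$ in $Q_\Lambda$ is compact, so we may choose $H_\Lambda\supset H_I$. Then $C(V_I)$ and $C(V_\Lambda)$ are both equivalent to $T$ on $H_I$. It follows that $C(V_I/V_\Lambda)$ is a trivial twist of $H_I$. This means that $V_I/V_\Lambda$ has even dimension and that the action of $H_I$ lifts to $\mathrm{Spin}^c$. The lift maps $N_I$ into $S^1$, hence trivially by 5.1(b), and so it descends to $M_I$. This is (S).

The last assertion follows by combining this with 4.2.
\end{proof}

\section{The case of lattices}

Theorem 4.4 applies to any group mapping to $G$. In the other direction, we show that the obstruction (F) persists on lattices, even if arbitrary algebras are admitted as twists.

Let $S$ be a group with property (T), acting on a space $Y$ with an ergodic invariant probability measure $\mu$. A cycle for $RKK^S(Y;\C,\C)$ is an equivariant graded Hilbert $C_0(Y)$-module $\E$ with an odd operator $F$ such that $F^2-1$, $F-F^*$ and $sF-F$ are \emph{locally compact}, the last one continuously in $s\in S$. Here an operator $k$ is locally compact if $fk$ is compact for all $f\in C_0(Y)$.

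\begin{stmt}{6.1. Lemma}
If $(\E,F)$ represents $1$, then $L^2(Y,\mu;\E)$ has a non zero $S$-fixed vector.
\end{stmt}

\begin{proof}
Let $p$ be the Kazhdan projection of $S$. We shall show that $pFp$ is Fredholm on the fixed vectors and that its index is a homotopy invariant. The lemma follows, since the index of the unit cycle is $1$ by ergodicity.

Take a cycle $(\E,F)$ over $Y\times[0,1]$. Integrating inner products with respect to $\mu$, we obtain a Hilbert $C[0,1]$-module $\E_\mu$ with a unitary action $u$ of $S$. We claim that $kp$ is compact on $\E_\mu$ whenever $k$ is locally compact.

For $\xi\in\E$, let $M_\xi:C([0,1],L^2(Y))\to\E_\mu$ be multiplication by $\xi$. Write $p$ as a norm limit of functions $h_n\in C_c(S)$ of integral $1$. Each $M_\xi^*u(h_n)M_\xi$ is a norm continuous family of operators on $L^2(Y)$, and so is the limit $M_\xi^*pM_\xi$.

Fix $t\in[0,1]$ and an orthonormal basis $(\sigma_j)$ of the fixed vectors at $t$. By ergodicity the functions $\langle\sigma_i(y),\sigma_j(y)\rangle$ are almost everywhere constant, so the $\sigma_j(y)$ are orthonormal for almost all $y$. By Bessel's inequality,
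$$\sum_j\|M_\xi^*\sigma_j\|^2=\int\sum_j|\langle\xi(y,t),\sigma_j(y)\rangle|^2\,d\mu(y)\leq\|\xi\|^2.$$
Thus $M_\xi^*pM_\xi$ is a continuous family of compact operators, and $M_\xi^*p$ is compact. The compact operators of $\E$ are the closed span of the $M_\eta M_\xi^*$, so the claim holds for them. Finally, fixed sections have constant pointwise norm, so $\|(1-f)p\|\leq\|1-f\|_{L^2(\mu)}$ for $f\in C_0(Y)$. This can be made arbitrarily small, and the claim follows in general.

The operators $k_n=\int h_n(s)(F-sF)\,ds$ are locally compact, and
$$(1-p)Fp=\lim_n\,(1-u(h_n))Fp=\lim_nk_np.$$
Hence $(1-p)Fp$ is compact, and so are $(pFp)^2-p$ and $p(F-F^*)p$. Therefore $(p\E_\mu,pFp)$ is a cycle for $KK(\C,C[0,1])$, and its indices at the two ends agree.
\end{proof}

\begin{stmt}{6.2. Theorem}
Let $\Gamma$ be a closed subgroup of $G$ such that $G/\Gamma$ has an invariant probability measure. Suppose that {\rm(F)} fails. Then there is no $\Gamma$-algebra $B$ such that $\C$ is a retract of $B\otimes C_0(V)$ in $KK^\Gamma$. In particular, $C_0(V)$ is not $KK^\Gamma$-equivalent to any twist of $\Gamma$.
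\end{stmt}

\begin{proof}
Suppose that $\beta\in KK^\Gamma(\C,B\otimes C_0(V))$ and $\alpha\in KK^\Gamma(B\otimes C_0(V),\C)$ have product $1$. Let $\s$, $\Omega$ and $U$ be as in 5.3, and let $S$ be the simply connected group of $\s$. Put $Y=G/\Gamma$ and $B'=\mathrm{Ind}_\Gamma^GB$.

Induce $\beta$ and $\alpha$ to $G$, and then restrict to $S$. We obtain $C_0(Y)$-linear $S$-equivariant classes
$$C_0(Y)\longrightarrow B'\otimes C_0(V)\longrightarrow C_0(Y)$$
with product $1$. As an $S$-module $V=\R\oplus\ker\ell$, so the inclusion $C_0(\Omega)\subset C_0(V)$ is an $S$-equivariant homotopy equivalence. The first class therefore comes from a cycle whose module $\E_1$ is a Hilbert module over $B'\otimes C_0(\Omega)$.

Let $E$ be the Hilbert space of a cycle for $\alpha$. Then $1\in RKK^S(Y;\C,\C)$ is represented on
$$\E=\E_1\otimes_{B'\otimes C_0(\Omega)}\mathrm{Ind}_\Gamma^GE.$$
The algebra $C_0(\Omega)$ consists of central multipliers of $B'\otimes C_0(\Omega)$. So it acts on $\E$ through the second factor, covariantly and non degenerately.

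Choose a finite measure $m$ on $V$ having the same null sets as the spectral measure of $C_0(V)$ on the essential subspace of $E$. Its measure class is $\Gamma$-invariant. If $m(g^{-1}U)=0$, the spectral projection of $U$ vanishes on the fibre of $\E$ at $g\Gamma$. By 5.3 this happens on a subset of full measure of $Y$. Let $\mu$ be an $S$-ergodic component of the invariant measure for which this subset still has full measure. Then the spectral projection of $U$ vanishes on $L^2(Y,\mu;\E)$.

By 6.1, this space has a non zero fixed vector. Its spectral measure is a non zero finite $S$-invariant measure on $\Omega$. By 5.1(c) it is carried by $\Omega\cap V^\s=U$, a contradiction.
\end{proof}

\section{Some computations}

\para{7.1} For a complex representation, (S) always holds and $C(V_\Lambda)$ may be replaced by $\C$ in 4.1. So (F) is then equivalent to the untwisted periodicity $K_G(A\otimes C_0(V))\cong K_G(A)$, in the sense of 1.6.

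If $\g$ is simple, (F) says that no non trivial irreducible $\g$-summand of $V$ has a non zero vector fixed by a Kazhdan subalgebra.

\para{7.2} The algebras $\mathfrak{sl}_3(\R)$, $\mathfrak{sp}_4(\R)$ and $\mathfrak{sp}(2,1)$ have no proper Kazhdan subalgebra. Indeed, the first two are the only Kazhdan algebras of dimension at most $10$, and the first has no non trivial symplectic representation of dimension $4$. The third is the smallest Kazhdan algebra of real rank one.

So \emph{every} representation of a connected group $G$ with one of these Lie algebras satisfies (F). When $V^G=0$, Theorem 4.2 becomes
$$K_G(A\otimes C_0(V))\cong\gamma_GK_G(A\otimes C(V))\oplus(1-\gamma_G)K_G(A).$$

Likewise, every holomorphic representation of $SL_3(\C)$ or $Sp_4(\C)$ has a Thom isomorphism. Here the proper semisimple complex subalgebras are sums of copies of $\mathfrak{sl}_2(\C)$, which are tame. A Kazhdan subalgebra therefore spans $\g$ over $\C$, and has the same fixed vectors as $\g$.

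\begin{stmt}{7.3. Theorem}
Let $V$ be a non trivial irreducible complex representation of $SL_n(\R)$. It has a Thom isomorphism if and only if either $n\leq3$, or $n=4$ and its highest weight $a\omega_1+b\omega_2+c\omega_3$ satisfies $b>0$ and $a+c>0$.

If $G$ is connected and simple of real rank at least $5$, no non trivial representation of $G$ satisfies {\rm(F)}.
\end{stmt}

\begin{proof}
For $n\leq3$, use 7.1 and 7.2. In general, write the highest weight as $\lambda_1\geq\dots\geq\lambda_n$. By the interlacing rule \cite[\S 8.1]{GW}, the upper left copy of $\mathfrak{sl}_3(\R)$ fixes a non zero vector if and only if $\lambda_3\geq\lambda_{n-2}$. This always holds for $n\geq5$. For $n=4$ it means $b=0$.

Up to conjugacy by $GL_4(\R)$, the only other proper Kazhdan subalgebra of $\mathfrak{sl}_4(\R)$ is $\mathfrak{sp}_4(\R)$. The complexified pair is $(\mathfrak{so}_6,\mathfrak{so}_5)$, and the representations with a fixed vector are the spaces of spherical harmonics. These are given by $a=c=0$.

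Finally, an irreducible root system of rank at least $5$ contains $A_4$. So a simple algebra of real rank at least $5$ contains $\mathfrak{sl}_5(\R)$ \cite[7.2]{BT1}. By the case $n=5$, each of its non zero representations has a non zero vector fixed by $\mathfrak{sl}_3(\R)$.
\end{proof}

In particular, by 6.2, no non trivial representation $V$ of $SL_n(\R)$ with $n\geq5$ gives an invertible object $C_0(V)$ of $KK^{SL_n(\Z)}$.

\para{7.4} Consider bundles with an invariant \emph{indefinite} metric, that is, the standard representations of $O(p,q)$ and $U(p,q)$ with $p\geq q$.

For $O(p,q)$, the set $\Lambda$ is empty if $q\leq1$ or $(p,q)=(2,2)$. For $O(3,2)$, condition (F) holds because $\mathfrak{so}(3,2)=\mathfrak{sp}_4(\R)$, but (S) fails since the dimension is odd. We then have the formula with two terms of 7.2, and no formula with a single twist. In all other cases $\mathfrak{so}(3,2)$ fixes a non zero vector, and (F) fails.

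For $U(p,q)$, there is a Thom isomorphism exactly when $q\leq1$ or $(p,q)=(2,2)$. Indeed, a simple subalgebra of $\mathfrak u(2,2)$ with a non zero fixed vector lies in some $\mathfrak u(p',q')$ with $p'+q'\leq3$, so it is not Kazhdan. In the remaining cases with $q\geq2$, the Kazhdan algebra $\mathfrak{su}(2,2)$ fixes a non zero vector.

\para{7.5. Remark} The answer may differ for a representation and its dual. Let $SL_3(\R)\ltimes\R^3$ act on $V=\C^3\oplus\C$ by $(x,t)\mapsto(ax+tb,t)$. The Kazhdan subalgebras are the conjugates of $\mathfrak{sl}_3(\R)$. In $V$ the fixed line of $\mathfrak{sl}_3(\R)$ is moved by the translations. In $V^*$ it is spanned by the invariant form $t$. Hence $V^*$ has a Thom isomorphism and $V$ has none.

\section*{Appendix. Historical notes and remaining questions}

The description of the $K$-theory of a Thom space by Clifford bundles comes from Karoubi's thesis \cite{K1}, and it led to the twisted theory of Donovan and Karoubi \cite{DK}. Equivariant periodicity for compact groups rests on Atiyah's argument with elliptic operators \cite{A}. Twists of infinite order were treated by Carey and Wang \cite{CW} and by Karoubi \cite{K}. Isometric actions of non compact groups and groupoids are covered by \cite{Ka1,LG,Mo}. In the absence of an invariant metric, Connes \cite{Co} and Hilsum and Skandalis \cite{HS} work with almost isometric structures, obtained by passing to a bundle of metrics. The summand $I=\emptyset$ of Theorem 4.2, and thus the whole theorem when $\Lambda$ is empty, follows directly from \cite{Ka2,HK}, and we do not claim it as new.

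The closest predecessor of \S 3 is the work of Chabert, Echterhoff and Nest \cite{CEN} on the Connes--Kasparov conjecture. They use the exactness of the $(1-\gamma)$-part of $K$-theory, and the orbit structure of algebraic actions, to reduce its vanishing to stabilizers. The statement of 3.3 is modelled on Segal's localization theorem \cite{Se}. The use of Kazhdan projections as an obstruction in $K$-theory is classical; see \cite{Sk,HLS}. Lemma 6.1 is a measured version of the standard argument showing that $\gamma\neq1$ for non compact groups with property (T). Fact 5.1(c) is a familiar form of the Borel density theorem; compare \cite{Fu}.

Two questions are not settled here. First, for \emph{reduced} crossed products we have proved only that our conditions are sufficient. They should not be expected to be necessary there: the Baum--Connes conjecture with coefficients for $G$ would make $\gamma_G$ act as the identity, and would give a Thom isomorphism for every $V$. Secondly, we do not know whether the class $\alpha$ of 4.2 is always invertible in $KK^G$ itself. For this reason, in the case of lattices, the positive result 4.4 concerns $K$-groups, whereas the negative result 6.2 concerns $KK$-equivalences.

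\end{document}
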